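\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathfrak X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Limits of Rigorous Validation for Stochastic Transition Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a typical gradient system, a finite validated computation decides which minima are joined to an index-one saddle by a minimum energy path. We prove that no method achieves this for typical non-gradient systems. For every correct validation method there is a non-empty $C^r$-open set of drifts, on a compact ball, on which the method can neither prove nor refute the existence of a connection from a hyperbolic saddle to a hyperbolic sink. Throughout this set the transition has zero quasi-potential but no minimum action path. The reason is that the unstable manifold of a saddle can carry out any prescribed computation, and continues to do so after every small smooth perturbation. In particular, a symbolic sequence is the itinerary of a separatrix for an open set of drifts if and only if it is computable.
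\end{abstract}

\begin{center}\small
\textbf{Keywords:} validated computation, stochastic dynamics, minimum action path, heteroclinic orbit, undecidability, self-simulation.
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Validation of transition paths: the general question}

For small $\varepsilon$, the transitions of the stochastic differential equation
\begin{equation}\label{eq:SDE}
\mathrm dX=f(X)\,\mathrm dt+\varepsilon\,\mathrm dW
\end{equation}
are governed by a deterministic minimization problem. Breden and Kuehn~\cite{BK} used this reduction to turn numerically computed transition paths of gradient systems into theorems. Their central step follows the one-dimensional unstable manifold of a saddle, with rigorous error bounds, into a trapping region of a sink. They also proposed to extend the approach to non-gradient drifts and to higher dimensions.

For gradient drifts this step is complete in the following sense. An open and dense set of potentials gives Morse--Smale flows~\cite{Smale}. For these, both branches leaving an index-one saddle end at minima, and a finite computation determines which ones. Is there a method with the same property for general drifts? The known undecidable flows do not settle this, since on a compact domain they might be exceptional systems which a small perturbation makes tractable.

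We show that the answer is no. Every method fails on a whole open set of drifts.

\subsection{Validation of transition paths: results}

Let $B\subset\R^d$ be a closed ball with rational center and radius. Let $\XX^r$ be the space of $C^r$ vector fields on $B$ pointing strictly inward. Polynomial fields with rational coefficients, which we call \emph{rational drifts}, are dense in $\XX^r$. For equilibria $s,m$ of $f$, the \emph{quasi-potential} is
\begin{equation}\label{eq:V}
V_f(s,m)=\inf\Big\{\frac12\int_\R|\phi'-f(\phi)|^2\,\mathrm dt\ :\ \phi(-\infty)=s,\ \phi(+\infty)=m\Big\},
\end{equation}
where $\phi$ ranges over locally absolutely continuous paths in $B$. A minimizer is a \emph{minimum action path} (MAP).

By a \emph{saddle} we mean a hyperbolic equilibrium with a one-dimensional unstable manifold, whose two branches are its \emph{separatrices}. Given finitely many disjoint closed rational balls $D_a$, an orbit has \emph{itinerary} $\omega$ if each of its visits to a ball reaches the interior, and $\omega$ lists these visits with consecutive repetitions deleted.

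Our Turing machines start on a blank one-sided binary tape, run forever, and may print letters from a finite alphabet containing a special letter $0$.

\begin{theorem}\label{th:main}
For every $d\ge30$ there is $r<\infty$ with the following property. From any Turing machine $\cT$ one can compute disjoint balls $D_a\subset B$, one for each letter, and a non-empty open ball $\cU_\cT\subset\XX^r$ with rational center and radius. Every $f\in\cU_\cT$ has a saddle $s$ and two hyperbolic sinks $m,m'$, in computable isolating neighborhoods. One separatrix of $s$ converges to $m'$. The other one, $\gamma$, satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $\cT$ prints $0$, then $\gamma$ converges to $m$.
\item If $\cT$ never prints $0$, then $\gamma$ does not converge to $m$, and its itinerary is the output of $\cT$ with consecutive repetitions deleted.
\item If $\cT$ visits infinitely many tape cells, then $V_f(s,m)=0$.
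\end{enumerate}
\end{theorem}

A \emph{validation method} is an algorithm which receives a rational drift with a saddle $s$ and a hyperbolic sink $m$, and either gives no answer or correctly says whether there is a heteroclinic orbit from $s$ to $m$. We place no restriction on its technique or running time.

\begin{corollary}\label{cor:valid}
Let $d,r$ be as in Theorem~\ref{th:main}. For every validation method there is a non-empty open set $\cU\subset\XX^r$ of drifts with a saddle $s$ and a hyperbolic sink $m$, such that:
\begin{enumerate}[label=(\roman*)]
\item the method gives no answer for any rational drift in $\cU$;
\item for every $f\in\cU$ we have $V_f(s,m)=0$, but there is neither a heteroclinic orbit nor a MAP from $s$ to $m$.
\end{enumerate}
The same holds for methods which decide the existence of a MAP.
\end{corollary}

For every sufficiently high degree, $\cU$ contains an open set of polynomial drifts of that degree. Thus the failure has positive Lebesgue measure in the coefficients. The corollary also applies to an exhaustive search through the proofs of any sound, recursively axiomatized theory.

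\begin{corollary}\label{cor:itin}
Let $d,r$ be as in Theorem~\ref{th:main}, and let $\omega$ be an infinite sequence over a finite alphabet without consecutive repetitions. There exist balls $D_a$ and a non-empty open subset of $\XX^r$, each of whose members has a separatrix with itinerary $\omega$, if and only if $\omega$ is computable.
\end{corollary}

\subsection{Main contributions and outline}

The contributions of this work are as follows.
\begin{itemize}
\item We show that no validation method for saddle-to-sink connections, or for the existence of MAPs, succeeds on a dense set of drifts.
\item We exhibit open sets of drifts for which a MAP between two hyperbolic equilibria does not exist.
\item We determine exactly which itineraries of a separatrix can persist under all small smooth perturbations.
\end{itemize}
Section~\ref{sec:back} discusses earlier work. Section~\ref{sec:steps} introduces programs with smooth errors and describes the main steps. The estimates are derived in Sections~\ref{sec:correct} and~\ref{sec:self}. In Section~\ref{sec:concl} we build the vector fields and prove the results above. No computer assistance is used.

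\section{Background}\label{sec:back}

\subsection{Minimum action paths}

The functional in~\eqref{eq:V} is the Freidlin--Wentzell action, the rate function for the paths of~\eqref{eq:SDE}; see~\cite{FW}. It vanishes exactly on the orbits of $f$. Hence a heteroclinic orbit from $s$ to $m$ is a MAP, and if $V_f(s,m)=0$ there are no other MAPs. Such an orbit is the downhill half of a transition through $s$, so any scheme for validating whole transition paths has to deal with it. Numerical methods for MAPs are developed in~\cite{HV}, and sufficient conditions for their existence in~\cite{Heymann}.

\subsection{Computation by dynamical systems}

Individual smooth systems can simulate Turing machines. This goes back to Moore~\cite{Moore90}, and holds for potential wells~\cite{Tao} and for polynomial fields on spheres~\cite{CMP}. Moore conjectured that universal computation in finite dimensions is never stable under perturbation~\cite{Moore98}. Theorem~\ref{th:main} shows that it can be stable in the $C^r$ topology.

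The closest earlier result is due to Gra\c ca and Zhong~\cite{GZ}. They construct a sink whose basin remains non-computable under all $C^1$-small perturbations. Their phase space is unbounded, so that distinct machine configurations can be kept a fixed distance apart. On a compact domain, Cotler and Rezchikov~\cite{CR} obtain universality that tolerates small changes of the initial state, for a fixed map. In the other direction, a compact system subject to arbitrary or random kicks of fixed size has in effect only finite memory~\cite{AB,BGR}.

In our setting the perturbation has a fixed size, while the stored digits become arbitrarily small. What helps is that a smooth perturbation commits almost the same error at nearby points, so its effects can be made to cancel. Several ideas used here come from other fields. Self-simulating hierarchies are due to G\'acs~\cite{Gacs}; see also~\cite{DRS}. The recursive cancellation of systematic errors is modelled on dynamically corrected quantum gates~\cite{KLV}. Lemma~\ref{lem:hide} adapts dual-rail logic from the protection of circuits against power analysis~\cite{TV}. Lemma~\ref{lem:rigid} is a rigidity argument in the style of Weil~\cite{Weil}. Prescribing dynamics through rescaled iterates is in the spirit of Turaev~\cite{Turaev}.

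\section{The main steps}\label{sec:steps}

The proof has three steps.
\begin{enumerate}[label=(\Roman*)]
\item Cancel the errors in one real register, assuming that an instruction commits the same error wherever it occurs in the program.
\item Remove this assumption, and construct a program which, under any small error, runs a copy of itself with one more memory cell and an error obeying the same bound.
\item Realize this program as the return map of a flow.
\end{enumerate}

\paragraph{Constants.} We put $n=d-2\ge28$. We use an integer $N$, to be chosen in Section~\ref{sec:self}, and a small power of two $h$, and we set
\[
K=6N,\qquad r=K+1,\qquad \rho=h^N,\qquad \eta=\rho^3,\qquad\text{so that } h^K=\eta^2 .
\]
The smoothness in Theorem~\ref{th:main} will be this $r$ plus $2$. The letter $c$, and the constants in $O(\cdot)$, may depend on $n$, $N$ and the range $R$ introduced below, but not on $h$ or on the programs. We write $X\lesssim Y$ if $X\le h^{-C}Y$ for all small $h$, where \emph{$C$ depends only on $n$}. In particular $c\lesssim1$. It is essential that $C$ does not depend on $N$.

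We only use values of $h$ for which there are integers $0<a,b\le2/h$ with
\begin{equation}\label{eq:lambda}
h\le|\log\lambda|<2h,\qquad \lambda=2^a3^{-b}.
\end{equation}
By Dirichlet's approximation theorem there are arbitrarily small such $h$.

\subsection{Programs with errors}

A program acts on $n$ real \emph{registers} $x=(x_1,\dots,x_n)$ and on a finite \emph{memory}. The memory consists of a binary tape with $k$ cells and a head, and of a binary \emph{query word} of length at most $\nu$. An \emph{oracle}, that is, a Boolean function of the query word, is fixed. The instructions are:
\begin{itemize}
\item apply to one register one of the following \emph{gates}, or its inverse:
\[
\sigma(x)=-x,\quad S(x)=2x,\quad S'(x)=3x,\quad T(x)=x+1,\quad F(x)=\frac{x}{\sqrt{1+x^2}};
\]
\item test the sign of one register;
\item move the head left or right, flip the scanned cell, or append or remove a specified last letter of the query word;
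\item test the scanned cell, the oracle, or whether the head is on the first or the last cell;
\item print a letter.
\end{itemize}
Note that $F$ is the time-one map of the flow $F^t(x)=x/\sqrt{1+tx^2}$, generated by $-x^3/2$.

A \emph{program} $P$ is a directed graph with $|P|<\infty$ nodes. Each node carries an instruction and has at most one outgoing edge for each outcome. The \emph{label} of an edge is its instruction together with its outcome. Every label $\ell$ has a reverse $\bar\ell$. This is the inverse instruction, or $\ell$ itself for tests and prints.

Let $G(P,k)$ be the finite graph whose vertices are pairs (node, memory state) and whose edges are the legal steps of $P$. An edge $\kappa$ acts on the registers by a map $g_\kappa$, which is a gate or the identity. For $R\ge5$, its domain $\Omega_\kappa(R)$ is the box of those $x\in[-R,R]^n$ with $g_\kappa(x)\in[-R,R]^n$. For a sign test on $x_i$ with outcome $\pm$ we also require $\pm x_i\ge1/R$.

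An \emph{error of range $R$} is a family $e$ of $C^r$ maps $e_\kappa:\Omega_\kappa(R)\to\R^n$. We write $\|e\|_j=\max_\kappa\|e_\kappa\|_{C^j}$. An \emph{$e$-run} is a sequence of steps
\[
(v,x)\longmapsto\big(v',\,g_\kappa(x+e_\kappa(x))\big),\qquad \kappa:v\to v',\quad x\in\Omega_\kappa(R).
\]
Runs are deterministic.

We say that $(\hat G,\hat e)$ \emph{emulates} $(G,e)$ if there are a map $v\mapsto\hat v$ on vertices and $C^r$ embeddings $H_v$ with the following property. For each step $(v,x)\mapsto(v',x')$ of an $e$-run, there is a non-empty $\hat e$-run from $(\hat v,H_v(x))$ to $(\hat v',H_{v'}(x'))$ with the same output up to repetitions. This relation is exact, and it is transitive.

\subsection{Simulations}

Emulations will come from error-free simulations. A \emph{product map} is a map acting on each register separately. For a vector field $u$ we write $\Phi^*u=(\mathrm D\Phi)^{-1}\,u\circ\Phi$.

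\begin{definition}
A \emph{simulation} of $G$ by $\hat G$, with ranges $(R,\hat R)$ and distortion $A\ge1$, assigns to each vertex $v$ a vertex $\hat v$ and an affine product map $\Psi_v$. To each edge $\kappa:v\to v'$ it assigns a path $\kappa_1,\dots,\kappa_L$ from $\hat v$ to $\hat v'$, with $1\le L\lesssim1$ and the same output up to repetitions, and product maps $\Phi_0=\Psi_v,\Phi_1,\dots,\Phi_L=\Psi_{v'}\circ g_\kappa$ on $\Omega_\kappa(R)$. We require:
\begin{enumerate}[label=(S\arabic*)]
\item $\Phi_{j-1}$ takes values in $\Omega_{\kappa_j}(\hat R)$, and $\|\Phi_j-g_{\kappa_j}\circ\Phi_{j-1}\|_{C^r}\lesssim h^K$;
\item each coordinate $\varphi$ of each $\Phi_j$ satisfies $|\varphi'|\le c$, $1/|\varphi'|\lesssim A$, and $|\varphi^{(l)}|\le c|\varphi'|$ for $1\le l\le r+2$.
\end{enumerate}
\end{definition}

For an error $e$ of $\hat G$, and for a family $b=(b_v)$ of vector fields on $[-R,R]^n$, define
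\[
(\cL e)_\kappa=\sum_{j=1}^L\Phi_{j-1}^*e_{\kappa_j},\qquad (\partial b)_\kappa=g_\kappa^*b_{v'}-b_v .
\]
By (S2) we have $\|\cL e\|_j\lesssim A\|e\|_j$ for $0\le j\le r$.

\begin{lemma}\label{lem:nonlin}
Consider a simulation and an error $e$ of $\hat G$ of range $\hat R$. Put $\theta=A(\|e\|_r+h^K)+\|b\|_r$, and assume that $\theta\le h^{C}$ for a sufficiently large $C=C(n)$. Then $(\hat G,e)$ emulates $(G,e')$ with $H_v=\Psi_v\circ(\id+b_v)^{-1}$, where $e'$ has range $R-1$ and
\[
\|e'\|_r\lesssim\theta,\qquad \|e'-\cL e-\partial b\|_0\lesssim\theta^2+Ah^K .
\]
In the definition of $\theta$, the norm $\|e\|_r$ may be replaced by the maximum of $\|e_{\kappa_j}\circ\Phi_{j-1}\|_{C^r}$.
\end{lemma}

\begin{proof}
Write $g_{\kappa_j}\circ(\id+e_{\kappa_j})\circ\Phi_{j-1}=\Phi_j+\Delta_j$. By (S1), $\|\Delta_j\|_{C^r}\lesssim\theta/A$. By (S2), each coordinate of $\Phi_j$ is a diffeomorphism, bounded together with its inverse in $C^{r+2}$, followed by an affine map whose inverse has slope $\lesssim A$. Hence $\Phi_j+\Delta_j=\Phi_j\circ(\id+u_j)$ on $\Omega_\kappa(R-\frac12)$, with $\|u_j\|_{C^r}\lesssim\theta$. Taylor's formula gives
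\[
\|u_j-\Phi_{j-1}^*e_{\kappa_j}\|_{C^0}\lesssim\theta^2+Ah^K .
\]
The perturbed path therefore sends $\Psi_v(x)$ to $\Psi_{v'}\circ g_\kappa\circ(\id+u_L)\circ\dots\circ(\id+u_1)(x)$, and it stays in the required domains. The composition of the maps $\id+u_j$ differs from $\id$ by at most $c\sum\|u_j\|_{C^r}$ in $C^r$. It differs from $\id+\sum u_j$ by at most $c(\sum\|u_j\|_{C^1})^2$ in $C^0$. Composing with $(\id+b_v)^{-1}$ and $\id+b_{v'}$ adds $\partial b$ and a quadratic term.
\end{proof}

Unless stated otherwise, the simulations below have distortion $1$ and ranges $(R,R)$ for every fixed $R\ge5$, once $h$ is small. When we say that one program simulates another, the construction is independent of $k$, $\nu$ and the oracle, and the bounds are uniform in them.

\section{Correction of one register}\label{sec:correct}

\subsection{Background}

Words in labels are executed from left to right, and we identify a word with the map it induces. The word $\bar W$ consists of the reversed labels of $W$ in the opposite order. We first need small translations which never magnify the register.

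\begin{lemma}\label{lem:transl}
Define $\Theta_0=T$ and $\Theta_{j+1}=\bar S'S\,\Theta_j\,\bar SS'\,\bar\Theta_j$. Then $\Theta_j(x)=x+2^{-j}$, and $\Theta_j$ has length at most $5\cdot2^j$. Every prefix of $\Theta_j$ or $\bar\Theta_j$ is affine, with slope in $[3^{-j},1]$ and constant term in $[-2,2]$.
\end{lemma}

\begin{proof}
We have $\frac32(\frac23x+2^{-j})-2^{-j}=x+2^{-j-1}$. The prefixes of $\bar\Theta_j$ are the maps $p(x-2^{-j})$, where $p$ is a prefix of $\Theta_j$. By induction, the prefixes of $\Theta_j$ have slopes in $[3^{-j},1]$ and constant terms in $[0,2-2^{-j}]$, and the length is $5\cdot2^j-4$.
\end{proof}

We write $T^{\pm2^{-j}}$ for these words. Now store a number $\xi$ in a register as $x=h^2\xi$. The words
\[
\sigma,\quad S^{\pm1},\quad S'^{\pm1},\quad T^{\pm h^2},\quad F^{\pm1}
\]
act on $\xi$ as $\sigma$, $S^{\pm1}$, $S'^{\pm1}$, $T^{\pm1}$, $F^{\pm h^4}$. We call them \emph{moves}. Every gate on $\xi$ is one move, or $h^{-4}$ moves. We test the sign of $\xi$, for $1/R\le|\xi|\le R$, as follows.
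\begin{enumerate}[label=(T\arabic*)]
\item By moves, apply $F^{1/h^2}$ and multiply by $1/h$. This gives
\[
\xi_1=\xi/\sqrt{h^2+\xi^2}=\pm1+O(h^2).
\]
\item Run the word $Z$ which multiplies the register by $h^{-2}$, tests its sign, and multiplies it by $h^2$.
\item Undo (T1).
\end{enumerate}

\begin{lemma}[Flattening]\label{lem:flat}
Every program $M$ is simulated by a program $P_0$ with $|P_0|\lesssim|M|$ and $\Psi_v=h^2\,\id$, with ranges $(R,5)$ for every fixed $R$. All derivatives of the maps $\Phi_j$ of orders $1,\dots,r$ are $O(h^2)$.
\end{lemma}

\begin{proof}
Use the words above on every register. The derivative $(1+t\xi^2)^{-3/2}$ of $F^t$ has bounded distortion on $1/R\le|\xi|\le R$, uniformly in $t\ge0$. The same is true for $|t|\le1$ on the domain of the corresponding gate. Moreover $\mathrm d\xi_1/\mathrm d\xi=h^2(h^2+\xi^2)^{-3/2}$. Together with Lemma~\ref{lem:transl}, this gives all the claims.
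\end{proof}

\subsection{Framework}

An error is \emph{homogeneous} if $e_\kappa$ depends on $\kappa$ only through its label and its initial memory state. In the rest of this section we fix a register $i$ and a homogeneous error $e$ whose only non-zero component is the $i$-th. The other registers and the memory state form a parameter $z$. All words constructed below are independent of $e$ and $z$.

We work in the intermediate coordinate $y=x_i/h=h\xi$, and put $\tau=h^2$. Let $U$ be the word $T^h$, so that $U(y)=y+1$. Let $E$ be the gate $F$, so that $E(y)=F^\tau(y)$. The \emph{letters} are $\sigma,S,S',U,E$ and their reverses. Lemma~\ref{lem:transl}, with $U$ in place of $T$, gives words $U^{\pm2^{-j}}$ in the letters. From now on we use $U^{\pm h}$ for the moves $\xi\mapsto\xi\pm1$.

The \emph{error $e_W$ of a word} is the sum of the errors of its labels, each pulled back by the preceding prefix. It is a vector field in $y$, and
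\[
e_{WW'}=e_W+W^*e_{W'} .
\]
A quantity is \emph{negligible} if it is $\lesssim h^K\|e\|_r$. A field $u(y)$ is \emph{tame} if $|u^{(j)}|\lesssim h^j\|e\|_r$ for $0\le j\le K+1$, on every fixed interval. Tameness is preserved by pullback under $E^{\pm1}$, and under affine maps with bounded coefficients whose inverse has slope $\lesssim1$. By Lemma~\ref{lem:transl}, the errors of the letters are tame.

Let $\cP$ be the space of polynomial fields in $y$ of degree at most $K$. Let $[u]\in\cP$ interpolate $u$ at $y=0,\dots,K$. If $u$ is tame, then $[u]$ is tame, and $u-[u]$ is negligible on fixed intervals.

Since $S^*y^j=2^{j-1}y^j$, there is a unique $b=b(\cdot,z)\in\cP$ such that
\begin{equation}\label{eq:gauge}
[e_S]+S^*b-b\in\R\,y,\qquad \big([e_U]+U^*b-b\big)(0)=0 .
\end{equation}
Indeed, the first condition fixes all coefficients of $b$ except the linear one, and the second fixes that one. The field $b$ is tame. Its coefficients are linear combinations of values of $e$, so their $C^r$ norms in the other registers are $\lesssim\|e\|_r$. For a word $W$ which changes $z$ into $z'$, put
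\[
\tilde e_W=e_W+W^*b(\cdot,z')-b(\cdot,z).
\]
These fields obey the same composition rule as the $e_W$. Our goal is to find, for each instruction on $\xi$, a word with $\tilde e_W$ negligible.

A \emph{loop} is a word of length $\lesssim1$ with tame error, which restores $z$ and equals the identity up to $O(h^K)$ in $C^r$ on fixed intervals. For a loop, $\tilde e_W-e_W$ is negligible. In a simulation we treat a completed loop as the exact identity, as (S1) allows. Given a list of boundedly many loops $W_j$, let $u=([e_{W_j}])_j$. A field is \emph{observable} from this list if, up to a negligible term, it equals $\Lambda u\in\cP$ for a linear map $\Lambda$ which has norm $\lesssim1$ and is independent of $e$ and $z$.

\subsection{The estimates needed for the correction}

\subsubsection{Observing the errors}

\begin{lemma}\label{lem:rigid}
There is a list $\cR$ of loops in the letters, containing all words $g\bar g$, from which $\tilde e_g$ is observable for every letter $g$.
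\end{lemma}

\begin{proof}
Besides the words $g\bar g$, we take the loops expressing the relations
\[
US=SUU,\quad \sigma S=S\sigma,\quad S'S=SS',\quad U\sigma=\sigma\bar U,\quad US'=S'U^3,\quad SE\bar S=E^4,
\]
and one further loop $W_*$, which we now construct.

The word $E_j=U^jE\bar U^j$ is the time-$\tau$ map of the field $-(y+j)^3/2$. The third difference of $-y^3/2$ is $-3$, so
\[
W=(U^\tau)^3E_3E_2^{-3}E_1^3E_0^{-1}=\id+O(\tau^2).
\]
Suppose that a word in $U^\tau,E_0,\dots,E_3$ equals $\id+\tau^jX+O(\tau^{j+1})$ with $j\ge2$. By the Baker--Campbell--Hausdorff formula, $X$ is a rational combination of $j$-fold brackets of the five generating fields. A positive power of the word, followed by suitable $j$-fold group commutators, then equals $\id+O(\tau^{j+1})$. Repeating this, we obtain $W_*=\id+O(\tau^K)$. Its length in the five generators is bounded independently of $h$, and its exponent sums are a fixed positive multiple of those of $W$.

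Put $p_g=[\tilde e_g]$. Up to negligible terms, $u$ is a fixed linear function of $p=(p_g)$, obtained from the composition rule and interpolation. It suffices to prove $|p|\lesssim|u|$ for this linear function, on the subspace $p_S\in\R y$, $p_U(0)=0$ given by~\eqref{eq:gauge}. A left inverse then provides $\Lambda$.

The loops without $E$ give a linear system for the affine letters which does not depend on $h$. Suppose that their errors vanish, and write $p_S=\beta y$. The relation $US=SUU$ reads
\[
p_U(y)+\beta=\tfrac12p_U(2y)+\tfrac12p_U(2y+1).
\]
Comparing leading coefficients shows that $p_U$ is constant. Hence $p_U=0$ and $\beta=0$. For $g\in\{\sigma,S'\}$ the relations now give $S^*p_g=p_g$ and $U^*p_g=p_g$, so $p_g=0$. The words $g\bar g$ take care of the reverses. Thus the system is injective, and $|p_g|\le c|u|$ for all affine letters. In particular, the subwords $U^{\pm\tau}$ contribute $\lesssim|u|$.

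For $q\in\cP$ we have $[(E^{\pm1})^*q]=q+O(\tau|q|)$. Consider the loops $E\bar E$, $SE\bar SE^{-4}$ and $W_*$ in turn. They show that each of the polynomials
\[
p_E+p_{\bar E},\qquad S^*p_E-4p_E,\qquad p_E(y+3)-3p_E(y+2)+3p_E(y+1)-p_E(y)
\]
has norm at most $h^{-C}|u|+c\tau(|p_E|+|p_{\bar E}|)$. The second expression vanishes only on multiples of $y^3$, and the third does not vanish on $y^3$. For small $h$ the term containing $\tau$ can therefore be absorbed, and $|p_E|+|p_{\bar E}|\lesssim|u|$.
\end{proof}

\subsubsection{Producing a prescribed error}

Running a loop backwards need not change the sign of its error. We can only add errors, with non-negative integer multiplicities and in different coordinates. This turns out to be enough.

\begin{lemma}\label{lem:inject}
Let $W_1,\dots,W_p$ be a list of boundedly many loops containing all words $g\bar g$, and let $\Lambda:\cP^p\to\cP$ be linear with norm $\lesssim1$. There is a word of length $\lesssim1$, equal to the identity near $0$ when loops are treated as exact, whose error on $|y|\le ch$ equals $\Lambda u$ up to a negligible term.
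\end{lemma}

\begin{proof}
For a germ of a diffeomorphism $a(y)=a_0+a_1y+\cdots$ at $0$, let $J(a)\in\End(\cP)$ send $q$ to the Taylor polynomial of degree $K$ of $a^*q$. It depends continuously on $a_0,\dots,a_{K+1}$.

\emph{Step 1: the maps $J(a)$ positively span $\End(\cP)$.} A non-zero linear form takes on $J(a)$ the value
\[
\sum_{j=0}^l\ \big(\text{coefficient of }y^j\text{ in }a^*q_j\big),\qquad q_j\in\cP,\quad q_l\ne0 .
\]
Choose $a_0$ with $q_l(a_0)\ne0$. If $l=0$, the value is $q_0(a_0)/a_1$, which takes both signs. If $l\ge1$, the coefficient $a_{l+1}$ enters only through the term $-(l+1)a_{l+1}q_l(a_0)/a_1^2$, so both signs occur again. Thus the $J(a)$ lie in no closed half-space through $0$, and finitely many of them span positively. This property is stable under small changes of the jets.

\emph{Step 2: the germs can be taken to be words.} The affine conjugates of the flow $F^t$ generate a Lie algebra which contains all cubic fields, and hence all polynomial fields. By Chow's theorem~\cite{Chow}, the flows of a bracket-generating family act transitively on each component of a manifold. We apply this to the manifold of invertible $(K+1)$-jets, and use $\sigma$ to change components. Every jet is thus attained by a finite composition of affine maps and maps $F^t$.

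We may perturb this composition so that its slopes have the form $\pm2^j3^l$ and its translations and times $t$ are dyadic. Since $F^t=E^{t/\tau}$, we obtain words $a^{(1)},\dots,a^{(l)}$ of length $O(1/\tau)$, inducing maps independent of $h$, such that the $J(a^{(\cdot)})$ span positively.

\emph{Step 3: integer coefficients.} For $o\in\{0,1\}$ let $X_o$ be the dilation with center $o$ and ratio $\lambda$ from~\eqref{eq:lambda}. Interleaving $S$ and $\bar S'$, we write it as a word of length $O(1/h)$ whose prefixes have slopes in $[1/6,6]$. On $\cP$ we have $X_o^*=\lambda^{Y_o}$, where $Y_o(y-o)^j=(j-1)(y-o)^j$. Let
\[
\cW=\{a^{(\cdot)}X_o^j\ :\ o\in\{0,1\},\ 0\le j\le K\}.
\]
We claim that every $\Gamma\in\End(\cP)$ with $|\Gamma|\lesssim1$ is within $O(h^K)$ of a sum $\sum_{a\in\cW}n_aJ(a)$ with integers $0\le n_a\lesssim1$.

The operators $Y_0,Y_1$ are diagonalizable, and their kernels intersect trivially. So for each $j\ge1$ the maps $J(a^{(\cdot)})Y_o^j$ span $\End(\cP)$. For $j\le K$, the maps
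\[
J(a^{(\cdot)})(X_o^*-1)^j=(\log\lambda)^j\big(J(a^{(\cdot)})Y_o^j+O(h)\big)
\]
are integer combinations of the $J(a)$, $a\in\cW$. Using them with integer coefficients $O(1/h)$, we can reduce a remainder $O(h^{j-1})$ to a remainder $O(h^j)$.

By positive spanning, $\Gamma=\sum t_aJ(a)$ with real coefficients $c'/h\le t_a\lesssim1$, for any prescribed constant $c'$. Rounding them leaves a remainder $O(1)$. We then carry out the reductions for $j=1,\dots,K$. The coefficients stay positive if $c'$ is large. This proves the claim.

\emph{Step 4: the word.} Take
\[
\prod_{a\in\cW}a\,W_1^{n_{a,1}}\cdots W_p^{n_{a,p}}\,\bar a .
\]
The error of $a\bar a$ is a sum of pullbacks of the errors $e_{g\bar g}$ by prefixes of $a$. These prefixes have bounded derivatives and bounded inverse slopes on a fixed neighborhood of $0$. On $|y|\le ch$, the error of the word is therefore, up to a negligible term,
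\[
\sum_{j=1}^p\Big(\Gamma_j+\sum_{a\in\cW}n_{a,j}J(a)\Big)[e_{W_j}],
\]
where $|\Gamma_j|\lesssim1$ and $\Gamma_j$ does not depend on the exponents. Step 3, applied for each $j$, makes this equal to $\Lambda u$ up to a negligible term.
\end{proof}

\subsection{Summary}

\begin{proposition}[Correction]\label{prop:correct}
For every program $P$ and every register $i$, there is a program $Q$ with $|Q|\lesssim|P|$ which simulates $P$, where $\Psi_v$ multiplies $x_i$ by $h^2$. For every homogeneous error $e$ of $Q$ having only an $i$-th component, there is a family $b$ with
\[
\|b\|_r\lesssim\|e\|_r,\qquad \|\cL e+\partial b\|_0\lesssim h^K\|e\|_r .
\]
\end{proposition}

\begin{proof}
We replace each edge of $P$ by a word $W$ for which $\tilde e_W$ is negligible. The conclusion follows, with $b$ from~\eqref{eq:gauge} written in the coordinate $\xi$. There are three cases.

\emph{Gates on register $i$.} For each move $g$, the field $\tilde e_g$ is observable by Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:inject} we can precede $g$ by a word which cancels it on $|\xi|\le c$. We call the result a \emph{corrected move}, and we build the gates from corrected moves.

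\emph{Labels $\ell$ which neither change nor test register $i$.} Suppose that $\ell$ changes $z$ into $z'$. After executing $\ell$, we have the loops
\[
W,\quad \bar\ell W\ell\quad(W\in\cR),\qquad \bar\ell\ell,\qquad \bar\ell g\ell\bar g\quad(g=S,U).
\]
If $\ell$ is a test, its repetitions have the same outcome. The difference of the errors of $\bar\ell W\ell$ and $\bar\ell\ell$ is the error of $W$ at $z$. So $\tilde e_g$ is observable at both $z$ and $z'$, for all letters $g$. Next,
\[
\tilde e_{\bar\ell g\ell\bar g}-\tilde e_{\bar\ell\ell}=(g^*-1)\tilde e_\ell+\tilde e_g(\cdot,z)+g^*\tilde e_{\bar g}(\cdot,z').
\]
The operators $S^*-1$ and $U^*-1$ have no common kernel on $\cP$, so $\tilde e_\ell$ is observable. We follow $\ell$ by a word from Lemma~\ref{lem:inject} which cancels it.

\emph{Sign tests on register $i$.} We use (T1)--(T3) with corrected moves. Only the error of $Z$ remains, and once $Z$ has been run the outcome $\pm$ is known. Let $\alpha$ be the word which multiplies by $h^2$ and then applies $U^{\pm h}$, so that $\alpha(y)=h(\pm1+hy)$. In the coordinate $x_i$, all prefixes of $\alpha Z\bar\alpha$ and $\alpha\bar\alpha$ are affine with slope at most $1$. These two words are therefore loops. The difference of their errors is $\alpha^*e_Z$, which is thus observable.

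After $Z$ we pass, by corrected moves, from $\xi_1$ to $\xi_2=(\xi_1\mp1)/h^2=O(1)$. In the coordinate $y$ this is the map $\alpha^{-1}$. Transported to this place, the error of $Z$ is exactly $\alpha^*e_Z$, evaluated at $y=h\xi_2$. We cancel it by Lemma~\ref{lem:inject}, and return to $\xi_1$ by corrected moves.

In all cases $|x_i|\le5$ throughout. The $i$-th coordinate of each $\Phi_j$ is a composition of boundedly many affine maps and maps $F^t$, on intervals where these have bounded distortion. Each other coordinate is the identity or a single gate. This gives (S1) and (S2).
\end{proof}

\section{A program which emulates itself}\label{sec:self}

\subsection{Framework}

A general error differs from node to node, so Proposition~\ref{prop:correct} does not apply directly. We will store the current node in some of the registers. This hides it from every error term which does not depend on those registers.

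A \emph{type} is a pair $(i,J)$ with $i\in J\subset\{1,\dots,n\}$ and $|J|\le3$. An error \emph{has type} $(i,J)$ if only its $i$-th component is non-zero, and this component depends only on the registers in $J$. Since the $\Phi_j$ are product maps, the operator $\cL$ of any simulation preserves types.

\subsection{The estimates needed for the emulation}

\subsubsection{Splitting the error into types}

\begin{lemma}[Localization]\label{lem:local}
Every program $P$ is simulated, with $\Psi_v=\rho\,\id$ and distortion $1/\rho$, by a program of size $\lesssim|P|$. For every error $e$ of this program, $\cL e$ is a sum of errors $e^{(i,J)}$, one of each type, and of a remainder $e^\circ$, with
\[
\|e^{(i,J)}\|_r\lesssim\rho^{-1}\|e\|_r,\qquad \|e^\circ\|_0\lesssim\rho\|e\|_r .
\]
\end{lemma}

\begin{proof}
To execute an instruction on register $a$, multiply $x_a$ by $1/\rho$, execute it, and multiply $x_a$ by $\rho$. This takes $O(\log(1/\rho))\lesssim1$ steps. Other instructions are executed directly, and for them we put $a=1$. At all times $x_j=O(\rho)$ for $j\ne a$.

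Let $u$ be the $i$-th component of the error of one step. Write $u(x_a)$ and $u(x_a,x_j)$ for its values when the remaining registers are set to $0$. Then
\[
u(x)=u(x_a)+\sum_{j\ne a}\big(u(x_a,x_j)-u(x_a)\big)+O(\rho^2\|e\|_2).
\]
The explicit terms have types $(i,\{i,a\})$ and $(i,\{i,a,j\})$. Pulling back and summing costs a factor $\lesssim1/\rho$.
\end{proof}

\subsubsection{Hiding the current node}

A register with $|x|\le2$ can serve as a \emph{stack} of digits $\pm1$. Pushing $\delta$ is the map $x\mapsto\delta+x/4$. A sign test reads the top digit, at a point with $|x|\ge1/2$, and the inverse affine map removes it. The original content is kept underneath the digits.

\begin{lemma}[Hiding]\label{lem:hide}
Let $Y$ be a set of seven registers, and let $|Q|\lesssim1$. Then $Q$ is simulated by a program of size $\lesssim1$ such that $\cL e$ is homogeneous whenever $e$ has a type $(i,J)$ with $J\cap Y=\emptyset$. The map $\Psi_v$ depends only on the node of $v$, and consists of halvings and pushes.
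\end{lemma}

\begin{proof}
Multiply the registers $y_1,\dots,y_7$ of $Y$ by $h$ and use them as stacks. Call a piece of code \emph{odd} if it is a fixed sequence of operations of two kinds:
\begin{itemize}
\item multiply a register by $2^{\pm1}$;
\item test the sign of a register, add this sign to a register or subtract it, and rejoin the two branches.
\end{itemize}
Odd code can move, copy, negate and erase a top digit. It can also form the majority of three digits: add them to the empty register $y_6$, push the sign of the sum, and subtract them again.

Given a reference digit $+1$, majority and negation generate all Boolean functions. Let $\beta=O(\log|Q|+1)$, and let $\psi$ be any map between strings of at most $\beta$ digits. Then some odd code of length $2^{O(\beta)}$ consumes $(1,\mathbf s)$ and produces $(1,\psi(\mathbf s))$, using $O(\beta)$ digits on the work stacks $y_4,y_5$. The constants here are absolute. On the input $(-1,-\mathbf s)$, the same code produces $(-1,-\psi(\mathbf s))$, and \emph{every test has the opposite outcome}.

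We therefore store each string together with its negative, and run the same code on the two copies in turn, with a loop counter on $y_7$. The multiset of edges traversed is then independent of $\mathbf s$. We call this a \emph{balanced routine}.

Between simulated steps, the name of the current node of $Q$ is stored in this way on $y_1$, and the new program is at one fixed node. A step proceeds as follows.
\begin{enumerate}
\item A balanced routine moves the name to $y_2$ and writes the code of its instruction on $y_3$.
\item A decision tree reads and erases both copies of this code. It has one leaf for each instruction.
\item The instruction is executed. If it concerns a register of $Y$, that register is multiplied by $1/h$ before and by $h$ afterwards. If this register is $y_2$, balanced routines first move the name to $y_1$ and afterwards move it back. The outcome and its negative are pushed on $y_3$, in the order matching the two copies of the name.
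\item A balanced routine consumes the name and the outcome, and writes the next name on $y_1$.
\end{enumerate}
At most $O(\beta)$ digits are stored at any time, so (S1) and (S2) hold. The multisets of edges traversed before and after the instruction depend only on the simulated label and the memory state. Apart from the instruction itself, no edge changes a register outside $Y$. An error of type $(i,J)$ with $J\cap Y=\emptyset$ therefore sums to a field which depends only on the label and the memory state.
\end{proof}

\subsubsection{The program $M$}

Let $\cT$ be a Turing machine. Adding an unreachable state if necessary, we assume that it has a state $q_0$ in which it prints $0$. We define a program $M$, depending only on $\cT$ and $n$. Put $\mu=4(n-7)$ and $R_*=2\mu+7$.

\emph{Working mode.} For each state $q$ of $\cT$ there is a node $M_q$. From $M_q$ the program first halves all registers. If the head is not on the last cell, it performs one step of $\cT$ on the tape, including any print, and goes to the node of the new state. Otherwise it switches permanently to the second mode, starting at the node with name $q$.

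\emph{Interpreting mode.} Here $M$ is an ordinary interpreter for a program $P$ whose instructions and edges are tabulated in the oracle. On entering this mode it multiplies four registers by a fixed power of two less than $1/R_*$. It uses two of them as stacks, and hence as a work tape. On these it keeps the name of the current node of $P$, the query word of $P$, the content of one additional last tape cell, and a flag saying whether the head of $P$ is on that cell. The other $k$ cells of $P$ are the cells of $M$.

To execute an instruction on one of the four registers, it moves its data to a pair not containing that register, removes the scaling, executes the instruction, and restores the scaling and the data. To answer an oracle test of $P$, it copies the stored word to its own query word. Between two interpreted steps it is at one fixed node, with an empty query word.

The program $M$ does not depend on $P$. Once $P$ is given, we let the oracle be its table, and we choose $\nu=O(\log|P|)$ large enough for the table queries. An interpreted step uses space $O(\nu)$ and time $2^{O(\nu)}$, with constants depending only on $n$. So if $|P|\lesssim1$, we obtain a simulation of $G(P,k+1)$ by $G(M,k)$, with ranges $(R_*,R_*)$ and distortion $1$, uniformly in $k$.

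It remains to choose $P$. Assume that $h\le1/|M|$. Fix four disjoint sets of seven registers. List as $(i_1,Y_1),\dots,(i_\mu,Y_\mu)$ all pairs consisting of one of these sets $Y$ and a register $i\notin Y$. Every type $(i,J)$ satisfies
\begin{equation}\label{eq:cover}
i=i_j\quad\text{and}\quad J\cap Y_j=\emptyset\qquad\text{for some }j,
\end{equation}
because $|J|\le3$. We construct a chain of programs
\begin{equation}\label{eq:chain}
M,\ P_0,\ Q_1,\ P_1,\ \dots,\ Q_\mu,\ P_\mu,\ P,
\end{equation}
in which each program simulates the preceding one:
\begin{itemize}
\item $P_0$ comes from $M$ by flattening;
\item $Q_j$ comes from $P_{j-1}$ by correction of the register $i_j$;
\item $P_j$ comes from $Q_j$ by hiding in $Y_j$;
\item $P$ comes from $P_\mu$ by localization.
\end{itemize}
Let $\Psi^q$ be the composition of the affine encodings along this chain at the node $M_q$. It is a word of $\lesssim1$ halvings and pushes. For each $q$ we add to $P$ an \emph{entry path}. It starts at a new node named $q$, applies this word, and ends at the node representing $M_q$. The length of the chain depends only on $n$, so $|P|\lesssim1$.

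\subsection{Summary}

Write $G_k=G(M,k)$. A \emph{start point of level $k$} is a pair $(v,x)$ with $|x|_\infty\le2$, where the vertex $v$ of $G_k$ has a node $M_q$ and an empty query word. It represents a configuration of $\cT$.

\begin{theorem}\label{th:self}
There is $N=N(n)$ such that the following holds for all sufficiently small $h\le1/|M|$ satisfying~\eqref{eq:lambda}, and for all $k\ge1$. Let $e$ be an error of $G_k$ of range $R_*$ with $\|e\|_r\le\eta$.
\begin{enumerate}[label=(\roman*)]
\item $(G_k,e)$ emulates $(G_{k+1},e')$, where $e'$ has range $R_*$ and $\|e'\|_r\le\eta$. The maps $H_v$ are $\frac12$-Lipschitz.
\item The $e$-run from a start point performs the steps of $\cT$ until the head is on cell $k$. It then reaches $(\hat v,H_v(\xi))$, where $(v,\xi)$ is a start point of level $k+1$ representing the current configuration of $\cT$.
\item The $e$-run from a start point is infinite. Up to repetitions, it prints the output of $\cT$ from the corresponding configuration.
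\end{enumerate}
\end{theorem}

\begin{proof}
(i) We apply Lemma~\ref{lem:nonlin} to the interpreter, and then to the chain~\eqref{eq:chain} from right to left. Before the flattening, the range drops by one at each of $2\mu+2$ steps, from $R_*$ to $5$. Each time we will have $\theta\lesssim\eta/\rho=\rho^2$, so the lemma applies if $N$ is large. Its remainder terms are then
\[
\lesssim\eta^2/\rho^2+h^K/\rho\lesssim\rho\eta .
\]

The interpreter yields an error of $P$ with $C^r$ norm $\lesssim\eta$. Lemma~\ref{lem:local} then yields an error of $P_\mu$ with the following property.
\begin{quote}
$(*)$ Its $C^r$ norm is $\lesssim\eta/\rho$. It is a sum of errors of distinct types, each with $C^r$ norm $\lesssim\eta/\rho$, and of a remainder with $C^0$ norm $\lesssim\rho\eta$.
\end{quote}
Property $(*)$ is preserved in passing from $P_j$ to $Q_j$ with $b=0$, since $\cL$ preserves types and has norm $\lesssim1$ on $C^0$ and on $C^r$. By Lemma~\ref{lem:hide}, the terms of type $(i_j,J)$ with $J\cap Y_j=\emptyset$ are now homogeneous.

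In passing from $Q_j$ to $P_{j-1}$, we use the family $b$ which Proposition~\ref{prop:correct} provides for the sum of these terms. Together with $\partial b$ they contribute $\lesssim h^K\eta/\rho$, which we put into the remainder. All other terms keep their types. So $(*)$ still holds, and the types just treated no longer occur.

By~\eqref{eq:cover}, every type has been removed when we reach $P_0$. Its error $e^0$ satisfies $\|e^0\|_0\lesssim\rho\eta$ and $\|e^0\|_r\lesssim\eta/\rho$. For the maps $\Phi$ of Lemma~\ref{lem:flat}, the chain rule and the interpolation inequalities on boxes give
\[
\|e^0\circ\Phi\|_{C^r}\le c\max_{0\le j\le r}h^j\|e^0\|_j\le c\big(\|e^0\|_0+h^r\|e^0\|_r\big)\lesssim\rho\eta .
\]
We apply the last assertion of Lemma~\ref{lem:nonlin} with ranges $(R_*+1,5)$. This gives an error $e'$ of $G_{k+1}$, of range $R_*$, with
\[
\|e'\|_r\le h^{-C}\rho\,\eta=h^{N-C}\eta .
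\]
Since $C$ depends only on $n$, we may choose $N\ge C$.

The map $H_v$ is a composition of affine maps with slopes at most $1$, one of which is $h^2\,\id$, and of boundedly many maps close to the identity in $C^1$. So it is $\frac12$-Lipschitz.

(ii) In working mode there are no sign tests, and the halvings keep $|x|_\infty\le2$ at each node $M_q$. Thus $\cT$ is executed correctly. When the mode changes we have $|x|_\infty\le1+c\eta$. Setting up the interpreter and running the entry path brings $P$ to the node representing $M_q$, with registers $\Psi^q(x')$, where $|x'-x|\lesssim\eta/\rho$. The embedding given by the chain~\eqref{eq:chain} at this vertex has the form $\Psi^q\circ(\id+u)$ with $\|u\|_{C^1}\lesssim\eta/\rho$. As $\eta/\rho=\rho^2$, we can solve $\xi+u(\xi)=x'$ with $|\xi|_\infty\le2$.

(iii) By (i), the hypothesis holds at all higher levels. After each change of level in (ii), at least one step of $\cT$ is performed. By transitivity, every finite initial part of the computation of $\cT$ is therefore reproduced by an initial part of the $e$-run.
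\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{Results for flows and transition paths}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We realize the finite graph $G_1$ by a flow. After rescaling we may assume that $B$ is centered at $0$ and has radius $100$.

\emph{The model field.} Let $\Sigma$ be the unit ball of $\R^{n+1}\times\{0\}\subset\R^d$. Choose disjoint balls $D_a$ of $\R^d$ whose equatorial discs lie in the interior of $\Sigma$. For the vertices $v$ of $G_1$, choose in the interior of $\Sigma$ disjoint scaled copies $B_v$ of $[-R_*-3,R_*+3]^n\times[-1,1]$, with coordinates $(x,\zeta)$. We place $B_v$ in the interior of $D_a$ if the instruction at $v$ prints $a$, and outside all the balls otherwise.

For each edge $\kappa:v\to v'$ which does not print $0$, define
\[
\Pi(x,\zeta)=\big(g_\kappa(x),\ \zeta_\kappa\pm\vartheta\zeta\big)\in B_{v'}\qquad\text{on }\ \Omega_\kappa(R_*+2)\times[-1,1]\subset B_v .
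\]
The numbers $\zeta_\kappa\in(0,1)$ are distinct, and the sign makes $\Pi$ preserve orientation. We take $\vartheta>0$ so small that the images are disjoint and lie in $\{0<\zeta<1\}$.

By the disc theorem~\cite{Palais}, this embedding of finitely many disjoint boxes extends to a diffeomorphism of $\Sigma$ which is isotopic to the identity with compact support. Suspend it along a solid torus in $B$, with the flow being the unit translation in the last coordinate on $\Sigma\times[-3,3]$. Let $v_0$ be the vertex of the initial configuration of $\cT$, and let $p_0=(0,-\frac12)\in B_{v_0}$. We make two local modifications.
\begin{itemize}
\item In $\Sigma\times(1,3)$, above a small neighborhood of $D_0\cap\Sigma$, we insert a hyperbolic sink $m$ which attracts $D_0\cap\Sigma$.
\item In $\Sigma\times(-3,-1)$, below a small neighborhood of $p_0$, we insert a saddle $s$ and a hyperbolic sink $m'$. One separatrix goes to $m'$ and the other passes through $p_0$.
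\end{itemize}
Neither modification meets the orbit segments which define $\Pi$. Finally, we extend the field to $B$ so that it points inward.

Let $f$ be $C^{r+2}$-close to this field. The equilibria, the connection to $m'$ and the attraction of $D_0\cap\Sigma$ persist. The separatrix $\gamma$ meets $B_{v_0}$ near $p_0$. The return map $\tilde\Pi$ is $C^{r+2}$-close to $\Pi$ on the boxes. The corresponding orbits visit $D_a$ exactly when they cross a box $B_v\subset D_a$.

\emph{Elimination of $\zeta$.} We use a strong stable line field, as in~\cite{HPS}. Write $\tilde\Pi=(\tilde\Pi^1,\tilde\Pi^2)$. Let $\chi(x)$ be a cutoff which equals $1$ on $\Omega_\kappa(R_*+1)$ and is supported in the interior of $\Omega_\kappa(R_*+2)$. For $p:\bigcup B_v\to\R^n$, consider the equation
\[
p=\chi\,(\partial_x\tilde\Pi^1)^{-1}\Big(\big(\partial_x\tilde\Pi^2\,p+\partial_\zeta\tilde\Pi^2\big)\,p\circ\tilde\Pi-\partial_\zeta\tilde\Pi^1\Big),
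\]
with right-hand side $0$ outside the domains. Here $\partial_x\tilde\Pi^2$ and $\partial_\zeta\tilde\Pi^1$ are small in $C^{r+1}$, and $\partial_\zeta\tilde\Pi^2$ is close to $\pm\vartheta$. For small $\vartheta$, the right-hand side preserves a small ball of $C^{r,1}$ and is a contraction in $C^0$. This ball is closed under uniform limits. So there is a solution, and it tends to $0$ in $C^r$ as $\tilde\Pi\to\Pi$.

Let $\pi(x,\zeta)$ be the point where the integral curve of $\mathrm dx/\mathrm d\zeta=p$ through $(x,\zeta)$ meets $\zeta=0$. Where $\chi=1$, the equation says that $\mathrm D\tilde\Pi$ sends $(p,1)$ to a multiple of $(p\circ\tilde\Pi,1)$. Hence $\tilde\Pi$ maps integral curves into integral curves, and
\[
\pi\circ\tilde\Pi=g_\kappa\circ(\id+e_\kappa)\circ\pi\qquad\text{on }\pi^{-1}(\Omega_\kappa(R_*)).
\]
The error $e$ defined in this way satisfies $\|e\|_r\le\eta$ if $\tilde\Pi$ is close enough to $\Pi$. The successive returns of an orbit to $\Sigma$ thus project to an $e$-run, until the letter $0$ is printed.

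\emph{Assertions (i) and (ii).} The first crossing of $\gamma$ projects to a start point of level $1$, so Theorem~\ref{th:self}(iii) applies. If $\cT$ prints $0$, then $\gamma$ reaches $D_0\cap\Sigma$ and converges to $m$. Otherwise $\gamma$ returns to $\Sigma$ forever, with the stated itinerary.

\emph{Assertion (iii).} By (i) we may assume that $\cT$ never prints $0$. Since $\cT$ visits infinitely many cells, for every $k$ some crossing of $\gamma$ encodes a start point $(v,\xi)$ of level $k+1$. Replace the node of $v$ by $M_{q_0}$. The interpreter keeps the node in its registers, so the vertices at the levels $1,\dots,k$ do not change. The registers of level $k$ change by a bounded amount, and hence those of level $1$ change by $O(2^{-k})$.

Thus a point at distance $O(2^{-k})$ from $\gamma$ has a run which prints $0$, and its orbit converges to $m$. Follow $\gamma$, interpolate linearly between the two orbits during one unit of time, and then follow the second orbit. This path has action at most $4^{-k}$ times a constant depending on $f$. Hence $V_f(s,m)=0$.

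\emph{Effectivity.} The integer $N$, the constants $c$, and the patterns of the words $W_*$ and $a^{(\cdot)}$ depend only on $d$. From $\cT$ we can compute $M$ and a suitable $h$. The matrices in Section~\ref{sec:correct} have algebraic entries, so the left inverses can be computed, and the exponents in Lemma~\ref{lem:inject} can be found by search. This determines $P$, the oracle, $G_1$, $\Pi$ and the required tolerance for $\tilde\Pi$.

The properties of $f$ used above are open conditions on hyperbolic equilibria, their local invariant manifolds and trapping regions, and the flow over a bounded time. If they hold at a rational drift, then a finite validated computation certifies them on every sufficiently small ball around it; see~\cite{BK,GZB} for the local manifolds. We search through all rational drifts and radii in parallel until one ball is certified. The search ends because the model field exists and rational drifts are dense. This ball is $\cU_\cT$.
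\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:valid}]
By Kleene's recursion theorem~\cite{Rogers}, a Turing machine may be given access to its own description. Let $\cT$ compute $\cU_\cT$ and run the method, in parallel, on all inputs $(f,s,m)$ with $f$ a rational drift in $\cU_\cT$. Meanwhile it visits more and more cells. It prints $0$ as soon as the method answers ``no'' on one of these inputs.

If $\cT$ printed $0$, every $f\in\cU_\cT$ would have a heteroclinic orbit from $s$ to $m$, and hence a MAP. The answer ``no'' would then be wrong. So $\cT$ never prints $0$, and the method never answers ``no'' on $\cU_\cT$.

By Theorem~\ref{th:main}, no $f\in\cU_\cT$ has a heteroclinic orbit from $s$ to $m$, while $V_f(s,m)=0$. A MAP would have zero action and would be such an orbit, so there is no MAP either. The method therefore never answers ``yes''.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:itin}]
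If $\omega$ is computable, rename its letters to avoid $0$ and apply Theorem~\ref{th:main} to a machine which prints it. Conversely, any non-empty open set contains a rational drift, whose separatrices can be computed to any accuracy on bounded time intervals. Since the balls are disjoint and every visit reaches the interior of its ball, a sufficiently accurate enclosure determines any given initial part of the itinerary.
\end{proof}

\subsection{Possible generalizations}

We close with three limitations of the results.

The first concerns the constants. The dimension $30$ comes from four groups of seven registers, the coordinate $\zeta$ and the flow direction, and we have not tried to reduce it. The smoothness $r$ given by the proof is finite but very large. The results hold for all larger $r$, and in the $C^\infty$ topology, but they say nothing about $C^1$ or $C^2$ perturbations.

The second concerns the order of the quantifiers. The open set in Corollary~\ref{cor:valid} depends on the method. This is unavoidable, because the correct answer on one such set can be added to any method. For the same reason, the corollary does not prevent the validation of any particular model. It excludes a completeness theorem of the kind available for gradient systems.

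The third concerns the value of the quasi-potential. We have shown that the \emph{existence} of an optimal path can be impossible to validate on an open set. In these examples the infimum of the action is zero, and it can be enclosed to any accuracy by exhibiting paths. We have not settled whether, for some open set of drifts, even the value of a positive barrier cannot be enclosed.

\end{document}
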